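\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite,enumitem}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cav}{\cC_{\mathrm{AV\text{-}MAC}}}

\begin{document}
\title{The Capacity Region of Communication With Adversary Identification in Byzantine Multiple Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
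\maketitle

\begin{abstract}
We determine the capacity region of communication with adversary identification for every two-user discrete memoryless multiple access channel. In this problem, posed by Sangwan, Bakshi, Dey and Prabhakaran, one user may be byzantine, and the receiver has to recover the honest user's message or else name the byzantine user. Earlier work characterized the channels that give positive rates to both users, and bounded the capacity region from inside and outside. We prove that the outer bound is always tight and give a single-letter formula for deterministic, stochastic and randomized codes. We also settle the case left open by the feasibility theorem: with deterministic codes, a user has positive capacity exactly when the channel is not spoofable for that user.
\end{abstract}

\section{Introduction}
A receiver that serves several devices over a shared medium may find that one of them has been compromised. It cannot always decode through the resulting interference, but it can disconnect the offender if it knows which device that is. How much rate does it cost to guarantee that a harmful device is always identified?

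Sangwan, Bakshi, Dey and Prabhakaran~\cite{SBDP21} formulated this question for a two-user multiple access channel (MAC) with users $\A$ and $\B$, at most one of whom deviates. The decoder outputs a message pair or accuses a user. With high probability, it must neither accuse an honest user nor output a wrong message for one. Their main theorem says that both users can have positive rates if and only if the MAC is neither $\A$-\emph{spoofable} nor $\B$-\emph{spoofable}. Two questions were left open. The first is the capacity region, for which they gave an inner and an outer bound. The second is whether one user can communicate with deterministic codes when the MAC is spoofable only for the other~\cite[Remark~1]{SBDP21}.

We answer both. A user has positive capacity whenever the MAC is not spoofable for that user (Theorem~\ref{thm:feas}). The capacity region equals that of the arbitrarily varying MAC (AV-MAC) formed by the channels which \emph{either} user could produce by adding noise to its own input (Theorem~\ref{thm:cap}). This is the outer bound of~\cite{SBDP21}. The inner bound of~\cite{SBDP21} can be an arbitrarily small fraction of it (Example~\ref{ex:prod}). For almost every MAC with input alphabets of equal size and at least three outputs, identification costs no rate at all (Corollary~\ref{cor:free}).

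The difficulty in reaching the outer bound is that AV-MAC codes are decoded jointly, and a failure of joint decoding does not reveal who caused it. We instead decode short pieces of the two messages one at a time. Each piece is checked against secret pilot symbols, in such a way that a failure implicates the owner of that piece. The order of decoding adapts to the attack.

\paragraph*{Related works}
The closest work is the journal version~\cite{PartII} of~\cite{SBDP21}. It adds an outer bound for randomized codes, and shows that the deterministic and randomized regions agree when the former has non-empty interior. It determines neither region. The stronger guarantee of reliable communication is studied in~\cite{PartI} and the weaker one of authenticated communication in~\cite{SBDP19}; see~\cite{survey} for a recent survey. For AV-MACs see~\cite{Jahn,Gubner,AC}. Their one-sided case was settled by Pereg and Steinberg~\cite{PS} using private randomness at the encoders.

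Several of our tools come from other settings. Secret training positions were used to estimate an adversarial channel in~\cite{ESSG}. Staggering codewords across blocks, so that successive decoding matches joint decoding, is the idea of sliding-window superposition coding~\cite{SWSC} and is akin to spatial coupling~\cite{KK}. Our codebook lemma is in the spirit of~\cite[Lemma~3]{CN}. Shared randomness is removed by Ahlswede's elimination technique~\cite{Ahlswede}.

\section{System Model}
\paragraph*{Notation}
Let $\Delta(\cX)$ be the set of distributions on a finite set $\cX$. We identify a symbol with its point mass. A \emph{kernel} is a map whose values are distributions. Kernels are extended to distributions by averaging separately in each argument. Thus a MAC is a kernel $W:\cX\times\cY\to\Delta(\cZ)$, and $W(p,q)=\sum_{x,y}p(x)q(y)W(\cdot|x,y)$. Distances are $\ell_1$ distances, vectors are compared coordinatewise, and logarithms are to base~2.

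We use the model of~\cite{SBDP21}. Users $\A$ and $\B$ have finite input alphabets $\cX$ and $\cY$, and the memoryless MAC $W$ has a finite output alphabet $\cZ$. A deviating user may send any sequence, but does not know the other user's message.

\begin{defn}[Adversary identifying code]
An $(N_\A,N_\B,n)$ \emph{deterministic code} has encoders $f_\A:[1:N_\A]\to\cX^n$ and $f_\B:[1:N_\B]\to\cY^n$, and a decoder $\phi:\cZ^n\to([1:N_\A]\times[1:N_\B])\cup\{\ba,\bb\}$. The outputs $\ba$ and $\bb$ accuse $\A$ and $\B$ respectively.
\end{defn}

The decoder \emph{wrongs} $\A$ if it outputs $\ba$ or a pair with an incorrect message for $\A$. Let $P_{e,\mathrm{mal}\,\B}$ be the probability that it wrongs $\A$ when $\A$ encodes a uniform message, maximized over the input sequence of $\B$. Define $P_{e,\mathrm{mal}\,\A}$ symmetrically. Let $P_{e,\mathrm{hon}}$ be the probability of not outputting the transmitted pair when the users encode independent uniform messages. The error probability $P_e$ is the largest of the three. An incorrect output wrongs at least one user, so $P_{e,\mathrm{hon}}\le P_{e,\mathrm{mal}\,\A}+P_{e,\mathrm{mal}\,\B}$.

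In a \emph{randomized code}, the users hold independent random keys from finite sets. Each encoder depends on its own key, and the decoder depends on both. The error probability is averaged over the keys of honest users and maximized over the key of the deviating user. A \emph{stochastic code} is a randomized code whose decoder ignores the keys.

\begin{defn}[Capacity region]
The region $\cC$ is the closure of the set of pairs $(R_\A,R_\B)$ for which there are $(\lfloor2^{nR_\A}\rfloor,\lfloor2^{nR_\B}\rfloor,n)$ deterministic codes with $P_e\to0$. The largest values of $R_\A$ and $R_\B$ in $\cC$ are denoted by $C_\A$ and $C_\B$. The regions $\cC^{\mathrm{stoch}}$ and $\cC^{\mathrm{rand}}$ are defined in the same way for stochastic and randomized codes.
\end{defn}

We write $\cC_{\mathrm{reliable}}\subseteq\cC$ for the region of deterministic codes that never accuse, and $\cC_{\mathrm{MAC}}$ for the ordinary capacity region of~$W$.

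\section{Feasibility for each user}
\begin{defn}[\cite{SBDP21}]
The MAC $W$ is \emph{$\A$-spoofable} if there are kernels $S:\cX^2\to\Delta(\cX)$ and $T:\cX\times\cY\to\Delta(\cY)$ with
\begin{equation}\label{eq:spA}
W(x',T(x,y))=W(x,T(x',y))=W(S(x,x'),y)\quad\text{for all }x,x',y.
\end{equation}
It is \emph{$\B$-spoofable} if there are kernels $S':\cX\times\cY\to\Delta(\cX)$ and $T':\cY^2\to\Delta(\cY)$ with
\begin{equation}\label{eq:spB}
W(S'(x,y),y')=W(S'(x,y'),y)=W(x,T'(y,y'))\quad\text{for all }x,y,y'.
\end{equation}
It is \emph{spoofable} if either condition holds. It is \emph{$\B$-symmetrizable} if some kernel $J:\cY\to\Delta(\cX)$ satisfies $W(J(y),y')=W(J(y'),y)$ for all $y,y'$.
\end{defn}

We rely on two published coding theorems.

\begin{fact}[{\cite[Theorem 1]{SBDP21}}]\label{fact:S}
If $W$ is $\A$-spoofable then $C_\A=0$, and if $W$ is $\B$-spoofable then $C_\B=0$. If $W$ is not spoofable, then $\cC$ has non-empty interior.
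\end{fact}

\begin{fact}[{\cite[Theorem 1]{CN}}]\label{fact:CN}
View $W$ as an arbitrarily varying channel with input $y$ and state $x$. If $W$ is not $\B$-symmetrizable, the capacity of this channel under deterministic codes and average error is positive and equals
\[
c_\B=\min_{p\in\Delta(\cX)}\max_{Q\in\Delta(\cY)}I(Y;Z),\qquad (X,Y,Z)\sim p\times Q\times W.
\]
\end{fact}

Our first result completes Fact~\ref{fact:S}.

\begin{thm}\label{thm:feas}
For every MAC, $C_\A>0$ if and only if it is not $\A$-spoofable, and $C_\B>0$ if and only if it is not $\B$-spoofable.
\end{thm}

The reason is that a spoofing attack on one user can be composed with a symmetrizing attack on the other.

\begin{lemma}\label{lem:comp}
If $W$ is $\A$-spoofable and $\B$-symmetrizable, then it is $\B$-spoofable.
\end{lemma}
\begin{proof}
By~\eqref{eq:spA}, each $p\in\Delta(\cX)$ defines a MAC
\begin{equation}\label{eq:Vp}
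V_p(x,y)=W(x,T(p,y))=W(S(p,x),y)=W(p,T(x,y)).
\end{equation}
Put $G(x,y,y')=V_{J(y)}(x,y')$. Apply the identity $W(J(y),q)=W(J(q),y)$ to the last expression in~\eqref{eq:Vp}. This gives
\[
G(x,y,y')=W\big(x,T(J(y),y')\big)=W\big(S(J(y),x),y'\big)=W\big(J(T(x,y')),y\big).
\]
Now take
\[
S'(x,y)=\tfrac12\big[S(J(y),x)+J(T(x,y))\big],\qquad
T'(y,y')=\tfrac12\big[T(J(y),y')+T(J(y'),y)\big].
\]
All three terms of~\eqref{eq:spB} then equal $\frac12[G(x,y,y')+G(x,y',y)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feas}]
By Fact~\ref{fact:S} and symmetry, it remains to show that $C_\B>0$ when $W$ is $\A$-spoofable but not $\B$-spoofable. By Lemma~\ref{lem:comp}, such a MAC is not $\B$-symmetrizable. Give $\A$ a single message and let $\B$ use the code of Fact~\ref{fact:CN}. The decoder never needs to accuse, so
\begin{equation}\label{eq:segment}
\{0\}\times[0,c_\B]\subseteq\cC_{\mathrm{reliable}}\subseteq\cC,
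\end{equation}
where $c_\B>0$.
\end{proof}

\section{Capacity region}
\begin{defn}[\cite{SBDP21}]
Let $\cV(W)$ be the set of MACs $V$ for which there are kernels $S:\cX\to\Delta(\cX)$ and $T:\cY\to\Delta(\cY)$ with
\begin{equation}\label{eq:V}
V(x,y)=W(S(x),y)=W(x,T(y))\quad\text{for all }x,y.
\end{equation}
\end{defn}

This set is a polytope containing $W$. Consider the AV-MAC in which a jammer picks a member of $\cV(W)$ at each time. Its capacity region $\Cav$, for deterministic codes and average error, is the outer bound of~\cite{SBDP21}.

For $P\in\Delta(\cX)$ and $Q\in\Delta(\cY)$, let
\[
\rho_W(P,Q)=\Big(\min_{V\in\cV(W)}I(X;Z|Y),\ \min_{V\in\cV(W)}I(Y;Z|X),\ \min_{V\in\cV(W)}I(XY;Z)\Big),
\]
where $(X,Y,Z)\sim P\times Q\times V$. Let $\cR(W)$ be the set of non-negative pairs $(R_\A,R_\B)$ such that
\begin{equation}\label{eq:R}
(R_\A,\,R_\B,\,R_\A+R_\B)\le\sum_u w_u\,\rho_W(P_u,Q_u)
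\end{equation}
for some probability vector $(w_u)$ and distributions $P_u,Q_u$. The map $\rho_W$ is continuous on a compact connected set. Hence three values of $u$ suffice, by the Fenchel--Eggleston theorem, and $\cR(W)$ is compact and convex. Finally, let
\[
\cR^*(W)=\{(R_\A,R_\B)\in\cR(W):\ R_\A=0\text{ if $W$ is $\A$-spoofable},\ R_\B=0\text{ if $W$ is $\B$-spoofable}\}.
\]

\begin{thm}[Capacity region]\label{thm:cap}
For every MAC $W$,
\[
\cC=\cC^{\mathrm{stoch}}=\Cav=\cR^*(W)\qquad\text{and}\qquad\cC^{\mathrm{rand}}=\cR(W).
\]
If $W$ is spoofable, then $\cC=\cC_{\mathrm{reliable}}$. In particular, $\cC=\{0\}\times[0,c_\B]$ if $W$ is $\A$-spoofable but not $\B$-spoofable.
\end{thm}

The proof is in Appendices~\ref{app:scheme} and~\ref{app:proof}. We describe the ideas informally here.

\subsection{Achievability}
Suppose first that keys are available. Time is divided into blocks. In each block, $\A$ secretly partitions the positions into \emph{rows} and $\B$ secretly partitions them into \emph{columns}. One row and one column carry pilots. An attacker cannot see the honest user's partition. So if $\A$ is honest, all cells of a column have the same statistics, and if $\B$ is honest, all cells of a row do. A discrepancy within a column therefore implicates $\A$, and one within a row implicates $\B$.

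The cell where the pilots meet reveals a channel. If this channel clears both users, it is close to some $V\in\cV(W)$. The decoder then fills in rows and columns by decoding pieces of the messages, which we call \emph{streams}. It accepts a codeword only if the cells covered by that codeword look like the pilot cell. As long as nobody is accused, the honest user's next stream sees the channel $V$, even if the codewords accepted for the attacker were never sent.

Two further points need care. First, a codeword accepted for the attacker depends on the channel output, and could be correlated with the honest user's partition. Lemma~\ref{lem:good} rules this out. Second, the right decoding order depends on $V$, which may change from block to block. We keep each stream of $\A$ within a block and decode it once enough columns of that block are known. Each stream of $\B$ is spread over many blocks with secret offsets, so it receives the average of the remaining information.

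If $W$ is not spoofable, polynomially many keys suffice, and the users announce them in a short prefix.

\subsection{Converse}
The reduction to the AV-MAC is due to~\cite{SBDP21}. Either user can produce any sequence of channels from $\cV(W)$, so the decoder cannot safely accuse anyone and must recover both messages. Fano's inequality then gives~\eqref{eq:R}. The attack uses an honestly drawn key. Thus the formula for $\cC^{\mathrm{rand}}$ also holds if the attacker only observes its key and cannot choose it.

\section{Examples and comparison with other models}
\subsection{When identification costs no rate}
By Theorem~\ref{thm:cap}, the option of accusing a user gains nothing over reliable communication on a spoofable MAC. At the other extreme, the whole non-adversarial region is often achievable.

\begin{corollary}\label{cor:free}
If $\cV(W)=\{W\}$, then $\cC=\cC_{\mathrm{MAC}}$. If $|\cX|=|\cY|$ and $|\cZ|\ge3$, this holds for Lebesgue-almost every $W$.
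\end{corollary}
\begin{proof}
If $\cV(W)=\{W\}$, then $\cR(W)=\cC_{\mathrm{MAC}}$. If such a $W$ is $\A$-spoofable, the channels $V_p$ in~\eqref{eq:Vp} all equal $W$. Then $W(x,y)=V_{x'}(x,y)=V_x(x',y)=W(x',y)$, so $R_\A=0$ throughout $\cC_{\mathrm{MAC}}$. The same applies to $\B$. Hence $\cR^*(W)=\cC_{\mathrm{MAC}}$.

For the second claim, let $W_z$ be the square matrix $(W(z|x,y))_{x,y}$. In terms of stochastic matrices, \eqref{eq:V} reads $SW_z=W_zT^{\top}$ for all $z$. Name two outputs $1$ and $2$. If $W_1$ is invertible, then $S$ commutes with $M=W_2W_1^{-1}$. Since $S$ fixes the all-ones vector $\bm 1$, it fixes each $M^k\bm 1$. If these vectors form a basis for $0\le k<|\cX|$, then $S$ is the identity and $V=W$. Both conditions hold outside the zero set of a polynomial in the entries of $W_1,W_2$, which are free coordinates when $|\cZ|\ge3$. The polynomial is non-zero: take $W_1$ to be the identity and $W_2$ diagonal with distinct entries.
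\end{proof}

\subsection{The gap to the earlier inner bound}
\begin{example}\label{ex:prod}
Let $0<\alpha<1/2$, $\cX=\cY=\{\alpha,1\}$, $\cZ=\{0,1\}$ and $W(1|x,y)=xy$.
\end{example}

Here~\eqref{eq:V} forces the mean of $S(x)$ to be $cx$ for a constant $c$. Both $c\alpha$ and $c$ must lie in $[\alpha,1]$, so $c=1$. Thus $\cV(W)=\{W\}$ and $\cC=\cC_{\mathrm{MAC}}$. This region contains $(1-h(\alpha),0)$ and $(0,1-h(\alpha))$, where $h$ is the binary entropy function.

The inner bound of~\cite{SBDP21} is a closed convex hull of rectangles indexed by $P,Q$. Each side length is the minimum of one of $I(X;Z)$, $I(Y;Z)$, $I(X;Z|Y)$, $I(Y;Z|X)$ over a set of laws. This set contains every law $P\times Q\times V$ whose $(X,Z)$ marginal is that of $P\times Q'\times W$ and whose $(Y,Z)$ marginal is that of $P'\times Q\times W$, for some $P',Q'$.

Let $p,q$ be the means of $P,Q$, and take $V(1|x,y)=cxy$ with $c=\alpha/\min(p,q)$. This law qualifies, with $P',Q'$ of means $cp,cq\in[\alpha,1]$. It has $\Pr(Z=1)=cpq\le\alpha$. So the earlier inner bound lies in $[0,h(\alpha)]^2$. As $\alpha\to0$ it shrinks to the origin, while $\cC$ tends to the triangle $R_\A+R_\B\le1$.

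\appendices
\section{Codebook and decoder for Theorem~\ref{thm:cap}}\label{app:scheme}
This appendix constructs a scheme with keys for an arbitrary MAC $W$. Fix $P,Q$ of full support and $R_\A,R_\B\ge0$ with
\begin{equation}\label{eq:pent}
(R_\A,R_\B,R_\A+R_\B)\le\rho_W(P,Q).
\end{equation}
Fix $\delta>0$ and an integer $L\ge2$. The blocklength is $n=r^2$, split into blocks $\beta\in[1:r]$ of length $r$. Put
\[
K=L^2,\qquad s=\frac{r}{(L+1)^2},\qquad\tau=r^{-1/4}.
\]
A quantity is \emph{negligible} if it is at most $2^{-c\sqrt r}$ for large $r$, where $c>0$ depends only on the fixed parameters. A sum of polynomially many such quantities is negligible. All estimates below are uniform in the messages, the attack and the attacker's key.

\subsection*{Encoding}
A key consists of a \emph{layout} and a \emph{codebook}. All the following random choices are independent.

The layout of $\A$ has a uniform label in $[0:L]$ for each position, and a pilot sequence $\bm x^0\sim P^n$. \emph{Row} $(\beta,j)$ is the set of positions in block $\beta$ with label $j$. The rows $(\beta,1),\dots,(\beta,L)$ form \emph{$\A$-stream} $\beta$.

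The layout of $\B$ has its own uniform labels in $[0:L]$, which define \emph{columns} $(\beta,\ell)$ in the same way. It also has a pilot sequence $\bm y^0\sim Q^n$ and a uniform offset $g_\beta\in[0:K-1]$ for each block. For $k\in[1:K+L-1]$, \emph{$\B$-stream} $k$ consists of the columns $(\beta,\ell)$ with $\ell\ge1$ and $g_\beta+\ell=k$. This stream is \emph{full} if $L\le k\le K$.

For each of its streams $\sigma$, a user's codebook has $N_\sigma$ codewords, drawn from $P^n$ for $\A$ and from $Q^n$ for $\B$. Here
\[
N_\sigma=\begin{cases}
\lceil2^{sL^2(R_\A-2\delta)}\rceil&\text{for an $\A$-stream},\\
\lceil2^{rsL^2(R_\B-2\delta)/K}\rceil&\text{for a full $\B$-stream},\\
1&\text{for any other $\B$-stream}.
\end{cases}
\]
A message selects one codeword per stream. At a position $i$ with label $0$, the user sends its $i$th pilot symbol. At a position $i$ in a stream, it sends the $i$th symbol of the codeword selected for that stream. The two rates are at least
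\begin{equation}\label{eq:rates}
\Big(\frac{L}{L+1}\Big)^2(R_\A-2\delta)\qquad\text{and}\qquad\Big(\frac{L}{L+1}\Big)^2\,\frac{K-L+1}{K}\,(R_\B-2\delta).
\end{equation}
These tend to $R_\A$ and $R_\B$ as $L\to\infty$ and $\delta\to0$.

\subsection*{Decoding}
\emph{Cell} $(\beta,j,\ell)$ is the intersection of row $(\beta,j)$ and column $(\beta,\ell)$. Its expected size is $s$. The \emph{count} of a tuple of sequences on a cell is the vector that records how often each tuple of symbols occurs there, divided by $s$. Let $\bm z$ be the channel output, and let $\pi_\beta$ be the count of $(\bm x^0,\bm y^0,\bm z)$ on cell $(\beta,0,0)$.

The decoder maintains partial sequences $\hat{\bm x},\hat{\bm y}$. Initially $\hat{\bm x}=\bm x^0$ on the rows $(\beta,0)$ and $\hat{\bm y}=\bm y^0$ on the columns $(\beta,0)$. They are undefined on all other rows and columns, respectively. For a cell $(\beta,j,\ell)$, take the count of those of $\hat{\bm x},\hat{\bm y},\bm z$ that are currently defined on it. The cell \emph{matches} if the distance from this count to the corresponding marginal of $\pi_\beta$ is at most
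\[
\tau\ \text{ when }j=0\text{ or }\ell=0,\qquad 2\tau\ \text{ when }j,\ell\ge1.
\]
A sequence \emph{fits} a stream if every cell of the stream matches once that sequence is written into the stream's positions in $\hat{\bm x}$ (for an $\A$-stream) or $\hat{\bm y}$ (for a $\B$-stream).

Let $\cD_\A$ be the set of laws $P(x)Q(y)W(z|x,T(y))$, and $\cD_\B$ the set of laws $P(x)Q(y)W(z|S(x),y)$, as $T$ and $S$ range over all kernels. Both sets are compact. Since $P,Q$ have full support,
\[
\cD_\A\cap\cD_\B=\{P\times Q\times V:V\in\cV(W)\}.
\]
The decoder runs the following steps and stops at its first accusation.

\emph{Step 1.} If some $\pi_\beta$ is farther than $2\tau$ from $\cD_\A$, output $\ba$. If some $\pi_\beta$ is farther than $2\tau$ from $\cD_\B$, output $\bb$. Otherwise choose $V_\beta\in\cV(W)$, as a function of $\pi_\beta$, so that $P\times Q\times V_\beta$ is nearest to $\pi_\beta$. By compactness, this distance is $o(1)$ as $r\to\infty$, uniformly over all $\pi_\beta$ that pass both tests.

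\emph{Step 2.} If some cell $(\beta,j,0)$ with $j\ge1$ does not match, output $\ba$. If some cell $(\beta,0,\ell)$ with $\ell\ge1$ does not match, output $\bb$. These tests involve only $(\hat{\bm y},\bm z)$ and $(\hat{\bm x},\bm z)$ respectively.

\emph{Step 3.} Under $P\times Q\times V_\beta$, let $I^\A_\beta=I(X;Z)$, $I^\B_\beta=I(Y;Z)$ and $D_\beta=I(X;Y|Z)$. As $X$ and $Y$ are independent, \eqref{eq:pent} gives
\[
R_\A\le I^\A_\beta+D_\beta,\qquad R_\B\le I^\B_\beta+D_\beta,\qquad R_\A+R_\B\le I^\A_\beta+I^\B_\beta+D_\beta.
\]
Let $\lambda_\beta$ be the least $\lambda\in[0,1]$ with $R_\A\le I^\A_\beta+\lambda D_\beta$. Then $R_\B\le I^\B_\beta+(1-\lambda_\beta)D_\beta$. This follows from the second inequality if $\lambda_\beta=0$, and from the third otherwise. So $t_\beta=\lfloor\lambda_\beta L\rfloor$ satisfies
\begin{equation}\label{eq:split}
LI^\A_\beta+(t_\beta+1)D_\beta\ge LR_\A,\qquad LI^\B_\beta+(L-t_\beta)D_\beta\ge LR_\B.
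\end{equation}
For each full $\B$-stream $k$, compute the following sum over its columns:
\[
\Gamma_k=\sum_{(\beta,\ell)\text{ in stream }k}\big(I^\B_\beta+D_\beta\,\mathbf 1\{\ell>t_\beta\}\big).
\]
If some $\Gamma_k<rL(R_\B-\delta)/K$, output $\bb$.

\emph{Step 4.} Process $\B$-stream $k$ at time $k$ and $\A$-stream $\beta$ at time $g_\beta+t_\beta+\frac12$, breaking ties by $\beta$. Thus column $(\beta,\ell)$ is defined before $\A$-stream $\beta$ is processed if and only if $\ell\le t_\beta$. If exactly one index in a stream's codebook gives a codeword that fits, accept it and write it into the stream's positions. Otherwise accuse the owner of the stream. When all streams have been processed, output the two messages formed by the accepted indices.

\subsection*{Error analysis}
We first show that a random codeword is unlikely to fit.

\begin{lemma}\label{lem:pack}
Fix layouts and an output that pass Steps 1--3, and a stream $\sigma$ with $N_\sigma>1$. Fill the streams scheduled before $\sigma$ with arbitrary symbols. An independently drawn codeword fits $\sigma$ with probability at most $\epsilon_n/N_\sigma$, where $\epsilon_n$ is negligible.
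\end{lemma}
\begin{proof}
Consider a cell of $\sigma$, of size $s'$. Let $I$ be the mutual information, under $P\times Q\times V_\beta$, between the input of the stream's owner and the coordinates already defined on the cell. If the cell matches, its count is within $o(1)$ of a marginal of this law. Hence $s'=s(1+o(1))$, and the corresponding empirical mutual information is at least $I-o(1)$.

By the method of types, an i.i.d.\ sequence of length $s'$ has empirical mutual information at least $I'$ with a fixed sequence with probability at most $(s'+1)^{|\cX||\cY||\cZ|}2^{-s'I'}$. So the cell matches with probability at most $2^{-s(I-o(1))}$. The cells are disjoint, so these bounds multiply.

An $\A$-stream has $L(L+1)$ cells, with $I=I^\A_\beta+D_\beta\mathbf 1\{\ell\le t_\beta\}$. By~\eqref{eq:split}, these values sum to at least $L^2R_\A$. A full $\B$-stream has at most $r(L+1)$ cells. Those with $j\ge1$ have $I=I^\B_\beta+D_\beta\mathbf 1\{\ell>t_\beta\}$. By Step~3, these values sum to $L\Gamma_k\ge rL^2(R_\B-\delta)/K$. Thus $N_\sigma$ times the probability of fitting is at most $2^{-2\delta sL^2+o(r)}$ in the first case and $2^{-\delta rsL^2/K+o(n)}$ in the second.
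\end{proof}

From now on, suppose that $\A$ is honest, with a random key and a fixed message, and sends $\bm X$. Fix the layout of $\B$ and its input $\bm y'$, and let $\bm Z$ be the output. Each definition and lemma below has a \emph{mirror} for honest $\B$, in which the users, and rows and columns, are interchanged.

For $\tilde{\bm y}\in\cY^n$, let $\cU(\tilde{\bm y})$ be the event that the counts of $(\bm X,\tilde{\bm y},\bm Z)$ on some two cells of the same column are more than $\tau$ apart.

\begin{lemma}\label{lem:even}
Fix $\tilde{\bm y}\in\cY^n$. Except with negligible probability, the count of $(\bm X,\tilde{\bm y},\bm Z)$ on every cell $(\beta,j,\ell)$ is within $\tau/2$ of the vector with entries
\begin{equation}\label{eq:mean}
\frac{L+1}{r}\sum_{i\in\text{column }(\beta,\ell):\ \tilde y_i=y}P(x)W(z|x,y'_i).
\end{equation}
In particular, $\Pr(\cU(\tilde{\bm y}))$ is negligible. The mirror statement also holds.
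\end{lemma}
\begin{proof}
Given the labels of $\A$, the sequence $\bm X$ has law $P^n$. So the triples consisting of the $i$th label, $X_i$ and $Z_i$ are independent over $i$. Each entry of a count is therefore $1/s$ times a sum of at most $r$ independent indicators. Its mean is~\eqref{eq:mean}, which does not depend on $j$. Since $s^2\tau^2/r=\sqrt r/(L+1)^4$, Hoeffding's inequality and a union bound give the claim. In the mirror case, $\bm Y$ has law $Q^n$ given the labels and offsets of $\B$, and the same argument applies.
\end{proof}

Enlarge $\epsilon_n$ so that it also bounds the probabilities in Lemma~\ref{lem:even}. That lemma concerns a fixed sequence, whereas the decoder picks a codeword of $\B$ after seeing $\bm Z$. There are too many codewords for a direct union bound, so we use the fact that an accepted codeword must also fit.

For a $\B$-stream $\sigma$, let $\cF_\sigma(\tilde{\bm y})$ be the event that Steps 1--3 make no accusation, and that $\tilde{\bm y}$ fits $\sigma$ when the rows scheduled before $\sigma$ are filled in from $\bm X$. Put
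\[
\psi_{\sigma,\bm y'}(\tilde{\bm y})=\Pr\big(\cF_\sigma(\tilde{\bm y})\cap\cU(\tilde{\bm y})\big).
\]
Given the layout of $\B$, both events are determined by $\bm X$, $\bm Z$ and the labels of $\A$. So the function $\psi_{\sigma,\bm y'}$ depends on neither the message of $\A$ nor the codebook of $\B$.

Call a key of $\B$, with codewords $\bm y_{\sigma,1},\dots,\bm y_{\sigma,N_\sigma}$ for stream $\sigma$, \emph{good} if the following hold.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item For every $\beta$, the vector $q_\beta(y)=\frac{L+1}{r}\,|\{i\in\text{column }(\beta,0):y^0_i=y\}|$ is within $\tau$ of $Q$.
\item For every $\bm y'\in\cY^n$ and every $\B$-stream $\sigma$, $\ \sum_{w=1}^{N_\sigma}\psi_{\sigma,\bm y'}(\bm y_{\sigma,w})\le n^2\epsilon_n$.
\end{enumerate}
Good keys of $\A$ are defined by the mirror conditions.

\begin{lemma}[Codebook lemma]\label{lem:good}
A random key of either user is good except with negligible probability.
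\end{lemma}
\begin{proof}
Condition (G1) follows from Hoeffding's inequality. For (G2), fix the layout, $\sigma$ and $\bm y'$. The variables $\xi_w=\psi_{\sigma,\bm y'}(\bm y_{\sigma,w})/\epsilon_n$ are independent, and they lie in $[0,1]$ by Lemma~\ref{lem:even}. Moreover, $\mathbb E\xi_w\le1/N_\sigma$. This is trivial if $N_\sigma=1$. Otherwise it follows by exchanging the two expectations and applying Lemma~\ref{lem:pack}. Since $e^\xi\le1+(e-1)\xi$ on $[0,1]$,
\[
\Pr\Big(\sum_w\xi_w>n^2\Big)\le e^{-n^2}\Big(1+\frac{e-1}{N_\sigma}\Big)^{N_\sigma}\le e^{2-n^2}.
\]
A union bound over the streams and the $|\cY|^n$ inputs finishes the proof. The mirror case is identical.
\end{proof}

\begin{lemma}\label{lem:err}
Suppose one user is honest, with a random key and any fixed message. Suppose the other has any fixed good key and sends any fixed sequence. Then the decoder wrongs the honest user with negligible probability.
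\end{lemma}
\begin{proof}
Let $\A$ be honest. We exclude three events.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item The conclusion of Lemma~\ref{lem:even} fails for $\tilde{\bm y}=\bm y^0$.
\item The event $\cF_\sigma(\bm y_{\sigma,w})\cap\cU(\bm y_{\sigma,w})$ occurs for some $\B$-stream $\sigma$ and some $w$.
\item The decoder reaches an $\A$-stream, and a codeword with an index other than the transmitted one fits.
\end{enumerate}
The first two have negligible probability by Lemma~\ref{lem:even} and (G2). The unselected codewords of an $\A$-stream are independent of the layouts, the output and all earlier decisions of the decoder. So (E3) has negligible probability by Lemma~\ref{lem:pack}. Assume that none of the three occurs.

For $\tilde{\bm y}=\bm y^0$ and $\ell=0$, the vector~\eqref{eq:mean} equals $P(x)q_\beta(y)W(z|x,T(y))$. Here $T(y)$ is the empirical distribution of the $y'_i$ in the sum, chosen arbitrarily if the sum is empty. By (G1), $\pi_\beta$ is within $3\tau/2$ of $\cD_\A$, so Step~1 does not accuse $\A$. Since $\cU(\bm y^0)$ does not occur, Step~2 does not accuse $\A$ either. Step~3 can accuse only $\B$.

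We show by induction that each $\A$-stream reached in Step~4 is decoded correctly. Suppose the decoder reaches $\A$-stream $\beta$ and all earlier $\A$-streams were correct. Then every codeword $\bm y_{\sigma,w}$ accepted so far satisfies $\cF_\sigma(\bm y_{\sigma,w})$. As (E2) does not occur, neither does $\cU(\bm y_{\sigma,w})$. Write the transmitted codeword into the stream, and consider a cell $(\beta,j,\ell)$ with $j\ge1$.
\begin{itemize}
\item If $\ell=0$, its count is within $\tau$ of $\pi_\beta$, since $\cU(\bm y^0)$ does not occur.
\item If $1\le\ell\le t_\beta$, the column holds an accepted codeword $\bm y_{\sigma,w}$. The count on the cell is within $\tau$ of the count on $(\beta,0,\ell)$, since $\cU(\bm y_{\sigma,w})$ does not occur. The latter is within $\tau$ of $\pi_\beta$, since that codeword fitted.
\item If $\ell>t_\beta$, only $(\bm X,\bm Z)$ is counted. The count is within $\tau$ of the count on $(\beta,0,\ell)$, by taking marginals in the complement of $\cU(\bm y^0)$. The latter is within $\tau$ of the marginal of $\pi_\beta$, by Step~2.
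\end{itemize}
So the transmitted codeword fits. As (E3) does not occur, it is the only one that does. Hence the decoder does not wrong $\A$.

Now let $\B$ be honest. The mirror argument covers Steps 1, 2 and 4. In Step~4, a cell $(\beta,0,\ell)$ is compared directly with $\pi_\beta$. A cell $(\beta,j,\ell)$ with $j\ge1$ is compared with $(\beta,j,0)$, using the accepted codeword of $\A$ if $\ell>t_\beta$ and Step~2 otherwise.

It remains to show that Step~3 rarely accuses $\B$. The offsets are independent of $\bm Y$, $\bm Z$ and the labels of $\B$ jointly, and hence of $(\pi_\beta)_\beta$. Condition on values of $(\pi_\beta)_\beta$ that pass Step~1. Then $\Gamma_k$ is a sum of $r$ independent terms in $[0,\log|\cY|]$, one per block. A full stream contains each column $(\beta,\ell)$, $\ell\ge1$, with probability $1/K$. So by~\eqref{eq:split},
\[
\mathbb E\,\Gamma_k=\frac1K\sum_\beta\big(LI^\B_\beta+(L-t_\beta)D_\beta\big)\ge\frac{rLR_\B}{K}.
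\]
By Hoeffding's inequality, Step~3 accuses $\B$ with probability $2^{-\Omega(r)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cap}}\label{app:proof}
\subsection{Converse}
Take a randomized code and any $V_1,\dots,V_n\in\cV(W)$, with kernels $S_i,T_i$ as in~\eqref{eq:V}. Let both users encode uniform messages $M_\A,M_\B$ with honestly drawn keys $\kappa=(\kappa_\A,\kappa_\B)$, and use the channel $\prod_iV_i$. The same law of $(M_\A,M_\B,\kappa,\bm Z)$ arises over $W$ if $\A$ passes its codeword through $\prod_iS_i$. So the decoder wrongs $\B$ with probability at most $P_e$. Using $\prod_iT_i$, the same holds for $\A$. Hence, over $\prod_iV_i$,
\begin{equation}\label{eq:av}
\Pr\big(\phi\ne(M_\A,M_\B)\big)\le2P_e.
\end{equation}
In particular, $\cC\subseteq\Cav$.

Now take any sequence of randomized codes whose error probability over $\prod_iV_i$ vanishes uniformly in $(V_i)$. The inputs $X_i,Y_i$ are independent, and their laws $P_i,Q_i$ do not depend on $(V_i)$. Fano's inequality gives
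\begin{align*}
\log N_\A-o(n)&\le I(M_\A;\bm Z|M_\B,\kappa)\le\textstyle\sum_iI(X_i;Z_i|Y_i),\\
\log N_\B-o(n)&\le I(M_\B;\bm Z|M_\A,\kappa)\le\textstyle\sum_iI(Y_i;Z_i|X_i),\\
\log(N_\A N_\B)-o(n)&\le I(M_\A M_\B;\bm Z|\kappa)\le\textstyle\sum_iI(X_iY_i;Z_i).
\end{align*}
Minimize each line separately over $(V_i)$. The right sides become the coordinates of $\sum_i\rho_W(P_i,Q_i)$. Thus $\cC^{\mathrm{rand}}$ and $\Cav$ lie in $\cR(W)$.

Suppose that $W$ is $\A$-spoofable. The channels in~\eqref{eq:Vp} lie in $\cV(W)$ and satisfy $V_{x'}(x,y)=V_x(x',y)$. We apply the usual symmetrization argument~\cite{Gubner} to a stochastic code. The jammer encodes an independent uniform message $M'_\A$ into $\bm X'$ with an independent key, and uses $V_{X'_i}$ at time $i$. The law of $(M_\A,M'_\A,\bm Z)$ is then symmetric in the two messages. If $N_\A\ge2$, the error probability is at least $\frac12\Pr(M_\A\ne M'_\A)\ge\frac14$. The same argument applies to $\B$. Together with~\eqref{eq:av}, this yields
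\begin{equation}\label{eq:outer}
\cC\subseteq\Cav\subseteq\cR^*(W),\qquad\cC\subseteq\cC^{\mathrm{stoch}}\subseteq\cR^*(W).
\end{equation}

\subsection{Achievability for spoofable MACs}
If $W$ is spoofable for both users, then $\cR^*(W)=\{(0,0)\}$. Suppose it is $\A$-spoofable only. Let $p$ attain the minimum defining $c_\B$. By~\eqref{eq:Vp}, for each $x$ the channel $V_p(x,\cdot)$ is $T(x,\cdot)$ followed by $W(p,\cdot)$. By data processing, $I(Y;Z|X)\le c_\B$ under $P\times Q\times V_p$ for all $P,Q$. Thus $\cR^*(W)\subseteq\{0\}\times[0,c_\B]$. Now~\eqref{eq:segment} and~\eqref{eq:outer} give
\[
\cC=\cR^*(W)=\cC_{\mathrm{reliable}}=\{0\}\times[0,c_\B].
\]
The case in which $W$ is $\B$-spoofable only is symmetric.

\subsection{Achievability for fixed input distributions}
Let $P,Q$ have full support and let~\eqref{eq:pent} hold. In the scheme of Appendix~\ref{app:scheme}, condition both keys on being good. By Lemmas~\ref{lem:good} and~\ref{lem:err}, this gives randomized codes with $P_e\to0$. Other blocklengths are reached by padding, and message sets may be reduced because Lemma~\ref{lem:err} holds for each message. By~\eqref{eq:rates}, $(R_\A,R_\B)\in\cC^{\mathrm{rand}}$.

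We next remove the keys. This is an instance of the dichotomy in~\cite{PartII}; we give a direct proof for our scheme.

\begin{lemma}\label{lem:elim}
If, in addition, $R_\A,R_\B>0$ and $\cC$ has non-empty interior, then $(R_\A,R_\B)\in\cC$.
\end{lemma}
\begin{proof}
By hypothesis there are deterministic \emph{prefix codes} of length $O(\log n)$ with vanishing error probability, whose message numbers $G_\A,G_\B$ are at least $n^2$ and polynomial in $n$. Draw $G_\A$ keys for $\A$ and $G_\B$ keys for $\B$, all independently. By Lemma~\ref{lem:good}, they are all good with probability tending to one.

Let $e(i,i',\bm y')$ be the probability of wronging $\A$, averaged over its messages, when the keys have indices $i,i'$ and $\B$ sends $\bm y'$. Condition on good keys for $\B$. The variables $\max_{i'}e(i,i',\bm y')$, $i\in[1:G_\A]$, are i.i.d.\ in $[0,1]$. Their mean is negligible, by Lemma~\ref{lem:err} and a sum over $i'$. By Hoeffding's inequality,
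\begin{equation}\label{eq:elim}
\frac1{G_\A}\sum_i\max_{i'}e(i,i',\bm y')\le2n^{-1/4}\quad\text{for all }\bm y'\in\cY^n,
\end{equation}
except with probability at most $|\cY|^ne^{-2n^{3/2}}$. So we may fix keys satisfying~\eqref{eq:elim} and its mirror.

A message of the deterministic code is a key index together with a message of the keyed scheme. Each user sends its index with the prefix code and then runs the scheme with that key. If the prefix decoder accuses a user, the receiver outputs that accusation. Otherwise it runs Steps 1--4 with the decoded keys.

Let $\A$ be honest, with index $i$. Unless the prefix decoder wrongs $\A$, it outputs $\bb$ or a pair $(i,i')$. The index $i'$ may depend on $i$, but it is independent of the rest of the message of $\A$ and of the later channel noise. So~\eqref{eq:elim} gives $P_{e,\mathrm{mal}\,\B}\to0$. Likewise $P_{e,\mathrm{mal}\,\A}\to0$.

Finally, a prescribed number $N\ge G_\A$ of messages for $\A$, at a rate below~\eqref{eq:rates}, is obtained as follows. Start with $\lceil N/G_\A\rceil$ messages of the keyed scheme, and discard the surplus from the final code. This at most doubles the probability of wronging $\A$. Do the same for $\B$, and let $L\to\infty$ and $\delta\to0$.
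\end{proof}

\subsection{Time sharing}
The average in~\eqref{eq:R} is taken over the three bounds, rather than over rate pairs. To achieve it, we apply the preceding results to the product MAC $W^\nu$. Its regions $\cC$ and $\cC^{\mathrm{rand}}$ are $\nu$ times those of $W$. Let $P=\prod_{u=1}^\nu P_u$ and $Q=\prod_{u=1}^\nu Q_u$ have full support. We claim that
\begin{equation}\label{eq:tensor}
\rho_{W^\nu}(P,Q)\ge\sum_{u=1}^\nu\rho_W(P_u,Q_u).
\end{equation}

Take $V\in\cV(W^\nu)$ with kernels $S,T$, and let $(\bm X,\bm Y,\bm Z)\sim P\times Q\times V$. Let $S_u(x)$ be the law of the $u$th coordinate of a sample from $S(\bm X)$, given $X_u=x$. Define $T_u$ similarly. Since $\bm X$ and $\bm Y$ are independent, the law of $Z_u$ given $(X_u,Y_u)=(x,y)$ equals both $W(S_u(x),y)$ and $W(x,T_u(y))$. This channel therefore lies in $\cV(W)$. Independence of the input coordinates gives
\[
I(\bm X;\bm Z|\bm Y)=I(\bm X;\bm Y\bm Z)\ge\sum_uI(X_u;Y_uZ_u)=\sum_uI(X_u;Z_u|Y_u).
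\]
In the same way, $I(\bm Y;\bm Z|\bm X)\ge\sum_uI(Y_u;Z_u|X_u)$ and $I(\bm X\bm Y;\bm Z)\ge\sum_uI(X_uY_u;Z_u)$. This proves~\eqref{eq:tensor}.

Hence $\cC^{\mathrm{rand}}$ contains every pair satisfying~\eqref{eq:R} with rational weights and distributions of full support. By continuity of $\rho_W$, such pairs are dense in $\cR(W)$. So $\cC^{\mathrm{rand}}=\cR(W)$.

If $W$ is not spoofable, then $\cC$ has non-empty interior by Fact~\ref{fact:S}. Lemma~\ref{lem:elim}, applied to $W^\nu$, shows that $\cC$ contains all of the above pairs that have two positive coordinates. These are still dense in $\cR(W)$, because $\cR(W)\supseteq\cC$ is convex with non-empty interior. Thus $\cC=\cR(W)=\cR^*(W)$. Together with~\eqref{eq:outer}, this completes the proof.\hfill$\square$

\end{document}
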